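\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\begin{document}
\title{A Characterization of Gapped Local Alignment\\at Generic Critical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given two strings, a substitution matrix and a gap penalty, the local alignment score is the largest score of an alignment between a substring of the first and a substring of the second. Arratia and Waterman showed that, for independent memoryless strings of length $n$, this score is of order $\log n$ on one side of a phase boundary and of order $n$ on the other. The growth on the boundary was left undetermined, and an analogy with directed polymers predicts $n^{1/3}$. In this paper, we show that the generic exponent is $1/2$. For every nondegenerate symmetric substitution matrix, almost every scale of a linear or affine gap penalty, and almost every letter distribution on the resulting phase boundary, the score lies between the orders $\sqrt n$ and $\sqrt{n\log n}$. At the same points, the tail exponent $\lambda$ of the logarithmic phase vanishes linearly in the distance to the boundary, and the critical window has width $n^{-1/2+o(1)}$. Our main tool is an exponential tilt of the letter distribution. We also give two explicit conditions under which these conclusions hold with no exceptional points. Uniform letters with match--mismatch scoring are not covered.
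\end{abstract}

\section{Introduction}
\subsection{Motivation}

Local alignment was introduced by Smith and Waterman~\cite{SW} to detect related segments in two biological sequences. The significance of a score is judged against its distribution for two independent random strings. Without gaps, this distribution was described by Karlin and Altschul~\cite{KA} and established by Dembo, Karlin and Zeitouni~\cite{DKZ}. With gaps, Waterman, Gordon and Arratia~\cite{WGA} observed a phase transition, which Arratia and Waterman~\cite{AW} proved: the local score is logarithmic in the length when the global score per letter is negative, and linear when it is positive. In the logarithmic phase, Zhang~\cite{Zhang} showed that the score divided by $\log n$ converges, and Grossmann and Yakir~\cite{GY} identified the exponent $\lambda$ that governs its tail.

These results do not apply when the global score per letter is zero. There, the longest run of positively scored pairs gives a lower bound of order $\log n$, and the martingale estimates used in~\cite{AW,Alexander} give an upper bound of order $\sqrt{n\log n}$. We are not aware of an earlier superlogarithmic lower bound at a critical point of the gapped model.

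The critical regime has been studied in the physics literature. Hwa and L\"assig~\cite{HL96,HL98} related alignment to a directed polymer in a random medium and predicted a critical score of order $n^{1/3}$. In a solvable version of the model, Bundschuh~\cite{Bundschuh} found that $\lambda$ vanishes like the square root of the distance to the boundary. These calculations treat the scores of the $n^2$ letter pairs as independent, although they are functions of only $2n$ letters.

The closest rigorous work concerns the fluctuations of the global score. Lember and Matzinger~\cite{LM} proved that the longest common subsequence of strongly biased binary strings has linear variance, by showing that a random letter change has a biased effect on the score. Hauser and Matzinger~\cite{HM} studied this bias for general scoring functions. We borrow the letter change from these papers in the proof of Theorem~\ref{thm:explicit}. Our change of measure is the mechanism behind the Harris criterion~\cite{Harris}, in the finite-size form of Chayes, Chayes, Fisher and Spencer~\cite{CCFS}.

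\subsection{Problem setup, definitions, and notation}

Let $\mc X$ be an alphabet of size $k\ge2$, and let $\Theta$ be the open simplex of strictly positive distributions on $\mc X$, which we call compositions. Under $\Prob_P$, the letters $X_1,X_2,\ldots$ and $Y_1,Y_2,\ldots$ are independent with law $P\in\Theta$. Logarithms are natural. We fix a substitution matrix $s:\mc X^2\to\mathbb R$ and a number $\omega\ge0$.

\begin{assumption}\label{ass}
The matrix $s$ is symmetric, has a positive diagonal entry, and is not of the form $s(x,y)=u(x)+u(y)$.
\end{assumption}

We write
\begin{equation*}
s_+:=\max s,\qquad \Delta:=\max s-\min s,\qquad \bar s(P):=\sum_{x,y}P(x)P(y)s(x,y).
\end{equation*}

\begin{definition}[global score]
An alignment of $x_1\ldots x_l$ and $y_1\ldots y_m$ is a lattice path from $(0,0)$ to $(l,m)$ with steps $(1,1)$, $(1,0)$ and $(0,1)$. A diagonal step ending at $(i,j)$ aligns $x_i$ with $y_j$ and scores $s(x_i,y_j)$. The other steps are gap steps, and every maximal run of $\ell$ identical gap steps scores $-\delta(\omega+\ell)$, where $\delta>0$ is the gap penalty. The global score is the largest total score of an alignment. We denote the global score of $X_1\ldots X_l$ and $Y_1\ldots Y_m$ by $S_{l,m}$, and put $S_n:=S_{n,n}$.
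\end{definition}

The choice $\omega=0$ gives linear gap costs, and $\omega>0$ gives affine gap costs.

\begin{definition}[local score]
The local score $M_n\ge0$ is the largest global score of a substring of $X_1\ldots X_n$ and a substring of $Y_1\ldots Y_n$. Substrings are contiguous and may be empty.
\end{definition}

The concatenation of two alignments scores at least the sum of their scores. Hence $\E_PS_n$ is superadditive, and the following limit exists.

\begin{definition}[score rate/critical point]
The score rate is
\begin{equation*}
a(P,\delta):=\lim_{n\to\infty}\frac1n\E_PS_n=\sup_{n\ge1}\frac1n\E_PS_n .
\end{equation*}
The pair $(P,\delta)$ is critical if $a(P,\delta)=0$. The phase boundary for the penalty $\delta$ is $\mc C_\delta:=\{P\in\Theta:a(P,\delta)=0\}$.
\end{definition}

\subsection{Tilted compositions}

\begin{definition}[tilt]
For $P\in\Theta$, $\varphi:\mc X\to[-1,1]$ and $t\in\mathbb R$, the tilt of $P$ in the direction $\varphi$ is
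\begin{equation*}
P_t(x):=P(x)e^{t\varphi(x)-\psi(t)},\qquad \psi(t):=\log\sum_xP(x)e^{t\varphi(x)} .
\end{equation*}
\end{definition}

\begin{definition}[sensitive critical point]\label{def:sens}
A critical pair $(P,\delta)$ is sensitive if there are a direction $\varphi$ and constants $\gamma,t_0>0$ such that
\begin{equation}\label{eq:sens}
a(P_t,\delta)\ge\gamma t\qquad\text{for }0\le t\le t_0 .
\end{equation}
\end{definition}

A tilt of order $n^{-1/2}$ cannot be reliably detected from $2n$ letters. At a sensitive point, it nevertheless moves the model into the linear phase, with a rate worth order $\sqrt n$ over $n$ letters. Two things remain to be shown. The first is that this gain is already visible at length $n$, although the error in the standard convergence estimate for $\E S_n$ is of the larger order $\sqrt{n\log n}$~\cite{Alexander}. The second is that critical points are typically sensitive, although no formula for $a$ is available.

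\subsection{Organization and contribution}

In Section~\ref{sec:prop}, we collect the properties of the score rate and of the tilt that are used later.

In Section~\ref{sec:crit}, we prove that $M_n=n^{1/2+o(1)}$ at every sensitive critical point (Theorem~\ref{thm:crit}). The lower bound is of order $\sqrt n$, with no logarithmic loss.

In Section~\ref{sec:near}, we raise the penalty from such a point by $\epsilon$. We show that $\lambda$ is of order $\epsilon$, that $M_n/\log n$ is of order $1/\epsilon$, and that the crossover occurs at $\epsilon=n^{-1/2+o(1)}$ (Theorem~\ref{thm:near}).

In Section~\ref{sec:generic}, we prove that for almost every $\delta$, almost every point of $\mc C_\delta$ is sensitive (Theorem~\ref{thm:generic}). Thus the critical exponent is $1/2$ generically, and the polymer predictions are generically false for random strings. We also give two explicit sufficient conditions for sensitivity (Theorem~\ref{thm:explicit}).

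The results fall short of a complete description in two respects. The bounds at criticality differ by a factor $\sqrt{\log n}$, and we do not decide whether exceptional points exist. In particular, we prove no new lower bound for uniform letters with match--mismatch scoring. Section~\ref{sec:concl} discusses these questions.

\section{Properties of the Score Rate}\label{sec:prop}

We begin with the bounded differences inequality and two of its standard consequences.

\begin{lemma}[McDiarmid~\cite{McD}]\label{lem:mcd}
Let $F$ be a function of independent random variables that changes by at most $c_i$ when the $i$th variable is changed, and let $\sum_ic_i^2\le V$. Then $\E e^{\lambda(F-\E F)}\le e^{\lambda^2V/8}$ for all real $\lambda$. Consequently, $\Prob\{F-\E F\ge u\}\le e^{-2u^2/V}$ for $u\ge0$, and any $J$ such functions satisfy
\begin{equation*}
\E\max_{j\le J}(F_j-\E F_j)\le\sqrt{\tfrac12V\log J}.
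\end{equation*}
\end{lemma}

Changing one letter changes the score of each alignment by at most $\Delta$. The lemma therefore applies to $S_{l,m}$ with $V=(l+m)\Delta^2$, and to $\pm M_n$ with $V=2n\Delta^2$.

\begin{lemma}\label{lem:basic}
For all $P,Q\in\Theta$, the following hold.

{\it (a)} $\E_PS_{l,m}\le\frac12(l+m)\,a(P,\delta)$ for all $l,m\ge0$.

{\it (b)} $|a(P,\delta)-a(Q,\delta)|\le\Delta\|P-Q\|_1$.

{\it (c)} The map $\delta\mapsto a(P,\delta)$ is convex, nonincreasing and $L$-Lipschitz on $[0,\infty)$, where $L:=2(1+\omega)$.
\end{lemma}
\begin{IEEEproof}
By symmetry and concatenation,
\begin{equation*}
2\E_PS_{l,m}=\E_PS_{l,m}+\E_PS_{m,l}\le\E_PS_{l+m}\le(l+m)\,a(P,\delta),
\end{equation*}
which is (a). For (b), couple the two models so that each of the $2n$ letters differs with probability $\frac12\|P-Q\|_1$. For (c), note that $S_n$ is a maximum of affine functions of $\delta$ with slopes in $[-Ln,0]$.
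\end{IEEEproof}

The next lemma says that aligned letters are nearly independent when gaps are expensive. For $0<\eta\le1$, let
\begin{equation*}
\kappa(\eta):=\frac\eta2+\sqrt{2\eta\log\frac{4e}\eta}.
\end{equation*}

\begin{lemma}\label{lem:few}
Let $\delta\ge\Delta$ and $h:\mc X^2\to[-1,1]$. Let $H_n$ be the sum of $h$ over the aligned pairs of an optimal alignment for $S_n$, chosen by any fixed rule. Then
\begin{equation*}
\limsup_{n\to\infty}\E_P\left|\frac{H_n}n-\E_Ph(X_1,Y_1)\right|\le\kappa(\Delta/\delta).
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Put $\eta=\Delta/\delta$. An alignment with $g$ gap steps scores at most $ns_+-\delta g$, while the diagonal alignment scores at least $n\min s$. An optimal alignment thus has $g\le\eta n$. A path is determined by the positions and types of its gap steps, so the number of such paths is at most
\begin{equation*}
\sum_{g\le\eta n}\binom{2n}g2^g\le\left(\frac{4e}\eta\right)^{\eta n}.
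\end{equation*}
Along a fixed path, the $n-g/2$ aligned pairs are independent with law $P\otimes P$. The sum of $h$ over them has mean within $\eta n/2$ of $n\,\E_Ph(X_1,Y_1)$. Now apply Lemma~\ref{lem:mcd}, with $V=4n$, to these sums and their negatives.
\end{IEEEproof}

Let $\Theta_-:=\{P\in\Theta:\bar s(P)<0\}$, which is an open set.

\begin{lemma}\label{lem:boundary}
{\it (a)} If $(P,\delta)$ is critical, then $P\in\Theta_-$.

{\it (b)} For every $P\in\Theta_-$, there is a unique $\delta_c(P)\in(0,\infty)$ such that $(P,\delta_c(P))$ is critical.

{\it (c)} Every point of $\Theta_-$ has a neighborhood $U$ and constants $\beta,\delta_1>0$ such that, for all $Q\in U$, we have $\delta_c(Q)<\delta_1$ and
\begin{equation}\label{eq:slope}
\frac{a(Q,\delta)}{\delta_c(Q)-\delta}\ge\beta\qquad\text{for all }\delta\in(0,\delta_1]\setminus\{\delta_c(Q)\}.
\end{equation}

{\it (d)} The function $\delta_c$ is locally Lipschitz on $\Theta_-$.
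\end{lemma}
\begin{IEEEproof}
For (a), we show that $a(P,\delta)>\bar s(P)$. Consider the two alignments with scores
\begin{equation*}
A_n=\sum_{i=1}^ns(X_i,Y_i),\qquad B_n=\sum_{i=1}^{n-1}s(X_i,Y_{i+1})-2\delta(1+\omega).
\end{equation*}
They give
\begin{equation*}
\E_PS_n\ge\E_P\max(A_n,B_n)=n\bar s(P)+\tfrac12\E_P|A_n-B_n|+O(1).
\end{equation*}
By Assumption~\ref{ass}, the function $s(\cdot,y)-s(\cdot,y')$ is nonconstant for some $y,y'$. Given the $Y_j$, the difference $A_n-B_n$ is therefore a sum of independent bounded terms whose total variance almost surely grows linearly. By the central limit theorem, $\E_P|A_n-B_n|\to\infty$. Hence $\E_PS_n>n\bar s(P)$ for large $n$, as required.

For (b) and (c), fix $P\in\Theta_-$. With free gaps, $a(Q,0)\ge\E_Q\max(s(X_1,Y_1),0)>0$ for every $Q\in\Theta$. Lemma~\ref{lem:few}, with $h$ a multiple of $s$, gives $\limsup_{\delta\to\infty}a(P,\delta)\le\bar s(P)<0$. By Lemma~\ref{lem:basic}(b), there are $\delta_1,\beta>0$ and a neighborhood $U\subseteq\Theta_-$ of $P$ on which $a(Q,\delta_1)\le-\beta\delta_1$. Thus $a(Q,\cdot)$ has a zero $\delta_0\in(0,\delta_1)$, and no zero beyond $\delta_1$. By convexity, every $\delta\in(0,\delta_1]\setminus\{\delta_0\}$ satisfies
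\begin{equation*}
\frac{a(Q,\delta)}{\delta-\delta_0}\le\frac{a(Q,\delta_1)}{\delta_1-\delta_0}\le-\beta .
\end{equation*}
This proves both uniqueness and~\eqref{eq:slope}.

For (d), let $Q,Q'\in U$. By~\eqref{eq:slope} and Lemma~\ref{lem:basic}(b),
\begin{equation*}
\beta\,|\delta_c(Q)-\delta_c(Q')|\le|a(Q,\delta_c(Q'))|=|a(Q,\delta_c(Q'))-a(Q',\delta_c(Q'))|\le\Delta\|Q-Q'\|_1 .
\end{equation*}
\end{IEEEproof}

\begin{lemma}\label{lem:tilt}
{\it (a)} The relative entropy of a tilt satisfies $D(P_t\|P)\le t^2/2$.

{\it (b)} If the event $E$ depends on $N$ letters, then $\Prob_P(E)\ge\Prob_{P_t}(E)^2e^{-Nt^2}$.

{\it (c)} Let $(P,\delta)$ be critical. If there are compositions $Q_t=P+tv+o(t)$ with $\liminf_{t\downarrow0}a(Q_t,\delta)/t>0$, then $(P,\delta)$ is sensitive.
\end{lemma}
\begin{IEEEproof}
Since $\psi''(t)$ is the variance of $\varphi$ under $P_t$, we have $0\le\psi''\le1$. Hence $D(P_t\|P)=t\psi'(t)-\psi(t)\le t^2/2$, and
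\begin{equation*}
\sum_x\frac{P_t(x)^2}{P(x)}=e^{\psi(2t)-2\psi(t)+\psi(0)}\le e^{t^2}.
\end{equation*}
Part (b) follows from the Cauchy--Schwarz inequality. For (c), take $\varphi(x)=\theta v(x)/P(x)$, with $\theta>0$ so small that $|\varphi|\le1$. Since $\sum_xv(x)=0$, we have $P_t=P+\theta tv+O(t^2)=Q_{\theta t}+o(t)$. Then~\eqref{eq:sens} follows from Lemma~\ref{lem:basic}(b).
\end{IEEEproof}

\section{Growth on the Phase Boundary}\label{sec:crit}

In this section and the next, $(P,\delta)$ is a sensitive critical point. The positive constants $c,C,c_0,C_0$ depend only on $s$, $\omega$ and $P$.

\begin{theorem}\label{thm:crit}
At a sensitive critical point, the following hold for all $n\ge2$:
\begin{align}
\Prob_P\{M_n\ge C\sqrt{n\log n}\}&\le n^{-2},\label{eq:up}\\
\Prob_P\{M_n<\eta\sqrt n\}&\le e^{-c/\eta^2}&&\text{for }C/\sqrt n\le\eta\le1,\label{eq:low}\\
\Prob_P\{M_n\ge z\sqrt n\}&\ge e^{-Cz^2}&&\text{for }1\le z\le c\sqrt n.\label{eq:tail}
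\end{align}
In particular, $\log M_n/\log n\to1/2$ almost surely.
\end{theorem}

The proof uses two lemmas. The first converts a positive score rate into a local score at a finite length. Its error is of order $\sqrt m$ because a local alignment has free endpoints, so that a path need only be located to within a distance $m$.

\begin{lemma}\label{lem:block}
For every $Q\in\Theta$, every penalty $\delta>0$, and all integers $m\ge1$ and $b\ge2+s_+/\delta$,
\begin{equation*}
\E_QM_{bm}\ge m\,a(Q,\delta)-\delta\omega-2b\Delta\sqrt m .
\end{equation*}
\end{lemma}
\begin{IEEEproof}
Take an optimal path for $S_{Km}$. Starting at the origin, cut it each time both coordinates have advanced by at least $m$ since the previous cut. There are at most $K$ cuts, and each splits at most one run of gap steps. Hence $S_{Km}$ is at most $K\delta\omega$ plus the sum of the scores of the pieces.

In every piece, including the last, one of the two coordinates advances by at most $m$. If the other advances by more than $(b-1)m$, the piece has at most $m$ diagonal steps and more than $(b-2)m$ gap steps. Its score is then less than $ms_+-(b-2)m\delta\le0$, and we discard it.

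For integers $p,q\ge0$, let $M(p,q)$ be the local score of $X_{pm+1}\ldots X_{(p+b)m}$ and $Y_{qm+1}\ldots Y_{(q+b)m}$. It has the same law as $M_{bm}$. A remaining piece that starts at $(i,j)$ scores at most $M(\lfloor i/m\rfloor,\lfloor j/m\rfloor)$. Both indices lie in $\{0,\ldots,K\}$, and both increase strictly from one piece to the next. Therefore
\begin{equation}\label{eq:skeleton}
S_{Km}\le K\delta\omega+\max_\Gamma F_\Gamma,\qquad F_\Gamma:=\sum_{(p,q)\in\Gamma}M(p,q),
\end{equation}
where $\Gamma$ ranges over the sequences in $\{0,\ldots,K\}^2$ that increase strictly in both coordinates.

Such a sequence is determined by its two projections, so there are at most $4^{K+1}$ of them. Since $M_{bm}\ge0$, we have $\E_QF_\Gamma\le(K+1)\E_QM_{bm}$. Each $F_\Gamma$ depends on at most $2(K+b)m$ letters, and each letter enters at most $b$ of its terms. Lemma~\ref{lem:mcd} thus applies with $V=2(K+b)mb^2\Delta^2$, and~\eqref{eq:skeleton} gives
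\begin{equation*}
\E_QS_{Km}\le K\delta\omega+(K+1)\E_QM_{bm}+b\Delta\sqrt{(K+b)(K+1)\,m\log4}.
\end{equation*}
Divide by $K$ and let $K\to\infty$.
\end{IEEEproof}

The second lemma bounds the tail of the local score from both sides, uniformly in a small increase of the penalty. We write $M_n^\epsilon$ for the local score with penalty $\delta+\epsilon$.

\begin{lemma}\label{lem:tails}
There are $c_0\in(0,1]$ and $C_0$ such that, for all $0\le\epsilon\le c_0$ and $n\ge1$,
\begin{align}
\Prob_P\{M_n^\epsilon\ge u\}&\le n^4\exp\left(-c_0\frac{u^2}n-c_0\epsilon u\right)&&\text{for }u>0,\label{eq:tu}\\
\Prob_P\{M_n^\epsilon\ge u\}&\ge\exp\left(-C_0\frac{u^2}n-C_0\epsilon^2n\right)&&\text{for }\sqrt n\le u\le c_0n.\label{eq:tl}
\end{align}
\end{lemma}
\begin{IEEEproof}
By~\eqref{eq:slope}, $a(P,\delta+\epsilon)\le-\beta\epsilon$ when $\epsilon$ is small. Consider two nonempty substrings of total length $r\le2n$. By Lemmas~\ref{lem:mcd} and~\ref{lem:basic}(a), their global score is at least $u$ with probability at most
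\begin{equation*}
\exp\left(-\frac{2(u+\beta\epsilon r/2)^2}{r\Delta^2}\right)\le\exp\left(-\frac{u^2}{n\Delta^2}-\frac{2\beta\epsilon u}{\Delta^2}\right).
\end{equation*}
There are at most $n^4$ such pairs, which proves~\eqref{eq:tu}.

To prove~\eqref{eq:tl}, let $\varphi,\gamma,t_0$ be as in Definition~\ref{def:sens}, and put $b=2+\lceil s_+/\delta\rceil$. Choose $A$ so large that
\begin{equation}\label{eq:A}
\gamma A\ge L\qquad\text{and}\qquad\frac{\gamma A}{2b}\ge1+(\delta+1)\omega+(2b+1)\Delta .
\end{equation}
Decrease $c_0$ so that $2Ac_0\le t_0$ and $c_0^{-2}\ge b$. The range of $u$ forces $n\ge b$, so $m:=\lfloor n/b\rfloor\ge n/(2b)$. Let $t:=A(u/n+\epsilon)\le t_0$. By~\eqref{eq:sens} and Lemma~\ref{lem:basic}(c),
\begin{equation*}
a(P_t,\delta+\epsilon)\ge\gamma t-L\epsilon\ge\gamma Au/n .
\end{equation*}
Hence
\begin{align}
\E_{P_t}M_n^\epsilon&\ge\frac{\gamma A}{2b}\,u-(\delta+1)\omega-2b\Delta\sqrt n\label{eq:s1}\\
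&\ge u+\Delta\sqrt n,\label{eq:s2}
\end{align}
where~\eqref{eq:s1} follows from $M_n^\epsilon\ge M_{bm}^\epsilon$ and Lemma~\ref{lem:block}, and~\eqref{eq:s2} follows from~\eqref{eq:A} and $u\ge\sqrt n\ge1$. Lemma~\ref{lem:mcd} now gives $\Prob_{P_t}\{M_n^\epsilon\ge u\}\ge1-e^{-1}$. By Lemma~\ref{lem:tilt}(b),
\begin{equation*}
\Prob_P\{M_n^\epsilon\ge u\}\ge(1-e^{-1})^2e^{-2nt^2}\ge\exp\left(-1-4A^2\frac{u^2}n-4A^2\epsilon^2n\right).
\end{equation*}
Since $u^2/n\ge1$, this proves~\eqref{eq:tl} with $C_0=1+4A^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:crit}]
The bounds~\eqref{eq:up} and~\eqref{eq:tail} follow from Lemma~\ref{lem:tails} with $\epsilon=0$. Splitting both strings into disjoint blocks of length $m\le n$ and using independence gives
\begin{equation}\label{eq:blocks}
\Prob_P\{M_n^\epsilon<u\}\le\exp\left(-\lfloor n/m\rfloor\,\Prob_P\{M_m^\epsilon\ge u\}\right).
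\end{equation}
Take $\epsilon=0$, $m=\lceil\eta^2n\rceil$ and $u=\sqrt m$. If $\eta\sqrt n\ge1/c_0$, then~\eqref{eq:tl} gives $\Prob_P\{M_m\ge\sqrt m\}\ge e^{-C_0}$, and $\lfloor n/m\rfloor\ge n/(2m)\ge1/(4\eta^2)$. This proves~\eqref{eq:low}. The last assertion follows from the Borel--Cantelli lemma, applied to~\eqref{eq:up} and to~\eqref{eq:low} with $\eta=1/\log n$.
\end{IEEEproof}

\section{Approach to the Phase Boundary}\label{sec:near}

We now turn to the logarithmic phase, for which one further definition is needed.

\begin{definition}[tail exponent]
With the penalty $\delta+\epsilon$, let
\begin{equation*}
\Lambda_\epsilon(\lambda):=\lim_{n\to\infty}\frac1n\log\E_Pe^{\lambda S_n},\qquad\lambda\ge0 .
\end{equation*}
The tail exponent $\lambda(\epsilon)$ is the positive zero of $\Lambda_\epsilon$.
\end{definition}

The limit exists by superadditivity. The existence and uniqueness of the zero for small $\epsilon>0$ are included in the proof below.

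\begin{theorem}\label{thm:near}
At a sensitive critical point, the following hold for all $0<\epsilon\le c$.

{\it (a)} The tail exponent satisfies $c\epsilon\le\lambda(\epsilon)\le C\epsilon$.

{\it (b)} Almost surely,
\begin{equation*}
\frac c\epsilon\le\liminf_{n\to\infty}\frac{M_n^\epsilon}{\log n}\le\limsup_{n\to\infty}\frac{M_n^\epsilon}{\log n}\le\frac C\epsilon .
\end{equation*}

{\it (c)} Let $n\ge2$ and $\xi:=\min(\sqrt n,1/\epsilon)$. For $C/\xi\le\eta\le1$,
\begin{equation*}
\Prob_P\{\eta\xi\le M_n^\epsilon\le C\xi\log n\}\ge1-e^{-c/\eta^2}-n^{-2}.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
For (a), Lemmas~\ref{lem:mcd} and~\ref{lem:basic}(a) together with~\eqref{eq:slope} give
\begin{equation*}
\Lambda_\epsilon(\lambda)\le-\beta\epsilon\lambda+\lambda^2\Delta^2/4,
\end{equation*}
which is negative for $0<\lambda<4\beta\epsilon/\Delta^2$. In the other direction, Jensen's inequality under the tilted law gives
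\begin{equation*}
\log\E_Pe^{\lambda S_n}\ge\lambda\E_{P_t}S_n-2nD(P_t\|P).
\end{equation*}
Take $t=2L\epsilon/\gamma$, which is at most $t_0$ when $\epsilon$ is small. By~\eqref{eq:sens} and Lemmas~\ref{lem:basic}(c) and~\ref{lem:tilt}(a),
\begin{equation*}
\Lambda_\epsilon(\lambda)\ge\lambda(\gamma t-L\epsilon)-t^2=L\epsilon\left(\lambda-\frac{4L\epsilon}{\gamma^2}\right).
\end{equation*}
The function $\Lambda_\epsilon$ is convex and vanishes at $0$. It therefore has exactly one positive zero, which lies between $4\beta\epsilon/\Delta^2$ and $4L\epsilon/\gamma^2$.

For (b), take $u=6\log n/(c_0\epsilon)$ in~\eqref{eq:tu}. The resulting probabilities are summable, which gives the upper bound. For the lower bound, let $m=\lfloor\log n/(4C_0\epsilon^2)\rfloor$ and $u=\epsilon m$. For large $n$, we have $\sqrt m\le u\le c_0m$, so~\eqref{eq:tl} gives $\Prob_P\{M_m^\epsilon\ge u\}\ge n^{-1/2}$. By~\eqref{eq:blocks}, the probabilities $\Prob_P\{M_n^\epsilon<\epsilon m\}$ are summable in $n$.

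For (c), the upper bound follows from~\eqref{eq:tu}. For the lower bound, apply~\eqref{eq:blocks} with $m=\lceil\eta^2\xi^2\rceil$ and $u=\sqrt m$. If $\eta\xi\ge1/c_0$, then $\epsilon^2m\le2$ and $\lfloor n/m\rfloor\ge1/(4\eta^2)$, and~\eqref{eq:tl} gives $\Prob_P\{M_m^\epsilon\ge\sqrt m\}\ge e^{-3C_0}$.
\end{IEEEproof}

\section{Sensitivity of Critical Points}\label{sec:generic}

It remains to show that the hypothesis of the last two sections is satisfied.

\subsection{Generic points}

Let $\mc H$ denote $(k-2)$-dimensional Hausdorff measure on $\Theta$, which is counting measure when $k=2$.

\begin{theorem}\label{thm:generic}
For every $s$ satisfying Assumption~\ref{ass} and every $\omega\ge0$, the following hold.

{\it (a)} If $a(P,\delta)<0$ for some $P\in\Theta$, then $\mc H(\mc C_\delta)>0$.

{\it (b)} For Lebesgue-almost every $\delta>0$, the pair $(P,\delta)$ is sensitive for $\mc H$-almost every $P\in\mc C_\delta$.

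{\it (c)} Let $\Pi:(0,1)\to\Theta$ be a continuously differentiable curve. For Lebesgue-almost every $\delta>0$, every critical pair of the form $(\Pi(\tau),\delta)$ is sensitive.
\end{theorem}

Part (a) shows that part (b) is not vacuous whenever the penalty admits a logarithmic phase. For a binary alphabet, part (b) says that for almost every penalty every critical composition is sensitive. Part (c) says the same for nucleotide strings parametrized by their GC content.

\begin{IEEEproof}
For (a), let $s(x,x)>0$. Near the point mass at $x$, we have $a(Q,\delta)\ge\bar s(Q)>0$. By continuity, $\Theta$ contains two balls of equal radius on which $a(\cdot,\delta)$ is positive and negative, respectively. The segments joining corresponding points of the two balls are parallel, and each meets $\mc C_\delta$. The orthogonal projection of $\mc C_\delta$ along their common direction thus contains a ball of dimension $k-2$. A projection does not increase $\mc H$, so $\mc H(\mc C_\delta)>0$.

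For (b), Lemma~\ref{lem:boundary} shows that $\mc C_\delta$ is a level set of the locally Lipschitz function $\delta_c$ on the open set $\Theta_-$. Let $B$ be the set of points at which $\delta_c$ either is not differentiable or has zero gradient. By Rademacher's theorem, the gradient exists almost everywhere. The coarea formula~\cite[Ch.~3]{EG} therefore gives
\begin{equation}\label{eq:coarea}
\int_0^\infty\mc H(B\cap\mc C_\delta)\,d\delta=\int_B|\nabla\delta_c(P)|\,dP=0 .
\end{equation}
Hence $\mc H(B\cap\mc C_\delta)=0$ for almost every $\delta$.

Now let $P\in\mc C_\delta\setminus B$ and $v=\nabla\delta_c(P)\ne0$. Then $\delta_c(P+tv)=\delta+t|v|^2+o(t)$, and~\eqref{eq:slope} gives
\begin{equation*}
a(P+tv,\delta)\ge\beta t|v|^2+o(t)\qquad\text{as }t\downarrow0 .
\end{equation*}
By Lemma~\ref{lem:tilt}(c), the pair $(P,\delta)$ is sensitive.

For (c), the function $f=\delta_c\circ\Pi$ is locally Lipschitz on the open set $\Pi^{-1}(\Theta_-)$. The one-dimensional case of~\eqref{eq:coarea} shows that, for almost every $\delta$, the derivative $f'(\tau)$ exists and is nonzero at every $\tau$ with $f(\tau)=\delta$. For such a $\tau$, put $Q_t=\Pi(\tau+tf'(\tau))$. Then $\delta_c(Q_t)=\delta+tf'(\tau)^2+o(t)$, and we conclude as in (b).
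\end{IEEEproof}

\subsection{Explicit conditions}

Theorem~\ref{thm:generic} does not certify any particular point. The next result does. Let $\bar s_P(x):=\sum_yP(y)s(x,y)$ be the mean score of the letter $x$, and let $e_x$ be the point mass at $x$.

\begin{theorem}\label{thm:explicit}
A critical pair $(P,\delta)$ is sensitive in each of the following cases.

{\it (a)} We have $\delta\ge\Delta$, and there are letters $x_-,x_+$ such that
\begin{equation}\label{eq:crit}
P(x_-)\left(\bar s_P(x_+)-\bar s_P(x_-)\right)>\Delta\,\kappa(\Delta/\delta).
\end{equation}

{\it (b)} There are a letter $*$ and a distribution $\pi$ on $\mc X$ such that $s(*,y)<\sum_x\pi(x)s(x,y)$ for every $y\in\mc X$.
\end{theorem}

The right side of~\eqref{eq:crit} tends to zero as $\delta\to\infty$, and neither side changes when a constant is added to $s$. Part (a) therefore covers the part of the boundary with large gap penalties whenever the mean scores are not all equal. Part (b) covers the entire boundary when the alphabet contains a strictly worst letter, however rare.

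\begin{IEEEproof}
In each case, we fix an optimal alignment for $S_n$ and modify the letters at random.

For (a), replace each occurrence of $x_-$ in either string by $x_+$, independently with probability $t$. The new letters are independent with law $Q_t=P+tP(x_-)(e_{x_+}-e_{x_-})$. The expected score of an aligned pair $(x,y)$ increases by $th(x,y)+O(t^2)$, where
\begin{equation*}
h(x,y)=\mathbf 1_{\{x=x_-\}}\left(s(x_+,y)-s(x_-,y)\right)+\mathbf 1_{\{y=x_-\}}\left(s(x,x_+)-s(x,x_-)\right).
\end{equation*}
We have $|h|\le2\Delta$, and $\E_Ph(X_1,Y_1)$ is twice the left side of~\eqref{eq:crit}. The old path is an alignment of the new strings, so Lemma~\ref{lem:few} gives
\begin{equation*}
a(Q_t,\delta)\ge t\left(\E_Ph(X_1,Y_1)-2\Delta\kappa(\Delta/\delta)\right)-O(t^2).
\end{equation*}
The coefficient of $t$ is positive, and Lemma~\ref{lem:tilt}(c) applies.

For (b), let $\mu>0$ be the minimum over $y$ of $\sum_x\pi(x)s(x,y)-s(*,y)$. Let $N_n$ be the number of aligned occurrences of $*$ in the two strings, and let $\nu:=\limsup_n\E_PN_n/n$.

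Suppose first that $\nu>0$. Replace each $*$, independently with probability $t$, by a letter drawn from $\pi$. The new law is $Q_t=P+tP(*)(\pi-e_*)$. Keeping the alignment and passing to a subsequence along which $\E_PN_n/n\to\nu$, we obtain $a(Q_t,\delta)\ge\mu\nu t-O(t^2)$.

Suppose next that $\nu=0$. Delete each $*$ independently with probability $t$. Deleting an unaligned letter removes a gap step and raises the score of the alignment by at least $\delta$. Deleting an aligned letter turns a diagonal step into a gap step and lowers the score by at most $s_++\delta(1+\omega)$. Since $\E_PS_n=o(n)$ and $\E_PN_n=o(n)$, the expected global score of the shortened strings is at least $2nP(*)\delta t-o(n)$.

Given the set of deleted positions, the remaining letters are independent with law
\begin{equation*}
Q_t=\frac{P-tP(*)e_*}{1-tP(*)}=P+tP(*)(P-e_*)+O(t^2).
\end{equation*}
By Lemma~\ref{lem:basic}(a), the same expected score is at most $n(1-tP(*))\,a(Q_t,\delta)$. Hence $a(Q_t,\delta)\ge2P(*)\delta t$. In both cases, Lemma~\ref{lem:tilt}(c) completes the proof.
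\end{IEEEproof}

\section{Concluding Remarks and Future Work}\label{sec:concl}

We showed that at generic points of the Arratia--Waterman phase boundary the local alignment score grows like $n^{1/2+o(1)}$, the tail exponent vanishes linearly, and the critical window has width $n^{-1/2+o(1)}$. The cause is the fluctuation of the letter frequencies, which acts on all alignments at once and disappears when the pair scores are treated as independent. Our results are asymptotic, and they do not exclude polymer-like behavior at moderate lengths.

Two questions remain. The first is whether the factor $\sqrt{\log n}$ in~\eqref{eq:up} can be removed. The second is whether every critical point has exponent $1/2$. The null set in Theorem~\ref{thm:generic} is measured level by level, so we have not excluded that the exceptional compositions occupy positive volume in $\Theta$. The main test case is uniform letters with match--mismatch scoring, where symmetry forces the gradient of $\delta_c$ to vanish if it exists. A tilt that rewards or penalizes repeated letters respects this symmetry, and a proof that it changes the score rate to first order would be the natural next step.

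\end{document}
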